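\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sk}{\mathrm{sk}}
\newcommand{\cosk}{\mathrm{cosk}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\epsilon}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Levels after geometric realisation]{Levels of simplicial sets and cubical sets after geometric realisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The levels of the toposes of simplicial sets and cubical sets are indexed by dimension, and Lawvere's Aufhebung problem asks for which $m$ the unit $X\to\cosk_mX$ is invertible for every $n$-skeletal $X$. Kennett, Riehl, Roy and Zaks found the thresholds $2n-1$ and $2n$. This paper studies the unit below those thresholds. We prove that the geometric realisation of an $n$-skeletal simplicial set is a retract of that of its $m$-coskeleton as soon as $m\geq n+1$. For cubical sets the same is true stably, but no fixed number of suspensions suffices. The bound $n+1$ is optimal, and below the old thresholds the unit need not be a homotopy equivalence. Both splittings follow from theorems with no hypothesis on dimension. As applications, we show that every simplicial sphere with degenerate faces is null-homotopic, and we characterise the homotopy types that have a simplicial model without non-degenerate $m$-simplices.
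\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{level} of a topos is a subtopos whose inverse image functor $i^*$ has a left adjoint $i_!$ in addition to its right adjoint $i_*$ \cite{KL}. Each level determines an adjoint pair of endofunctors
\[ \sk=i_!i^*\ \dashv\ i_*i^*=\cosk. \]
An object $X$ is \emph{skeletal} if the counit $\sk X\to X$ is invertible and \emph{coskeletal} if the unit $X\to\cosk X$ is invertible. Lawvere \cite{Law} proposed to find, above a given level, the least level for which all of its skeletal objects become coskeletal. He called this the \emph{Aufhebung} of the given level.

In the standard combinatorial toposes, levels are dimensions. The problem is then to find the least $m$ such that
\[ \eta: X\longrightarrow \cosk_mX \]
is invertible for every $n$-skeletal $X$. Roy \cite{Roy} obtained $n+1$ for reflexive globular sets. Kennett, Riehl, Roy and Zaks \cite{KRRZ} obtained $2n$ for cubical sets ($n\geq1$) and $2n-1$ for simplicial sets ($n\geq 2$), the simplicial upper bound being due to Zaks. More recently, Hora, Kamio and Maehara \cite{HKM} obtained $2n-1$ for symmetric simplicial sets ($n\geq3$).

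These are extension theorems: $X$ is $m$-coskeletal precisely when every map $\sk_mY\to X$ extends to $Y$. They leave open what happens between $n+1$ and the threshold. In particular, one would like to know whether an extension that fails to exist combinatorially also fails to exist topologically. For cubical sets it can fail topologically.

\begin{ex}\label{whitehead}
Let $n\geq1$, and let $S^n$ be the $n$-cube with its boundary collapsed. The cubical set $X=S^n\vee S^n$ of \cite[Example 2.13]{KRRZ} is the $m$-skeleton of the geometric product $S^n\otimes S^n$ for $n\leq m<2n$. Its unit $\eta$ therefore factors through $S^n\otimes S^n$, whose realisation is a product of two spheres. The cup product shows that this space does not retract onto the wedge. Hence $|X|$ is not a retract of $|\cosk_mX|$.
\end{ex}

Our main result, Theorem \ref{main}, says that simplicial sets carry no obstruction of this or any other kind.
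\begin{quote}
\emph{If $X$ is an $n$-skeletal simplicial set and $m\geq n+1$, then $|X|$ is a retract of $|\cosk_mX|$. Equivalently, every simplicial map $\sk_mY\to X$ extends to a continuous map $|Y|\to|X|$.}
\end{quote}

Call $\eta$ \emph{split} if $|\eta|$ has a left homotopy inverse, and \emph{stably split} if $\Sigma^\infty_+|\eta|$ has one. We call the least $m$ for which these conditions hold for all $n$-skeletal $X$ the \emph{topological} and the \emph{stable Aufhebung} of $n$, respectively. For $n\geq2$, each condition on $\eta$ in the following table holds for all $n$-skeletal $X$ if and only if $m$ is at least the number shown.
\[
\begin{array}{l|cccc}
 & \text{invertible} & \text{weak equivalence} & \text{split} & \text{stably split}\\ \hline
\text{simplicial sets} & 2n-1 & 2n-1 & n+1 & n+1\\
\text{cubical sets} & 2n & 2n & 2n & n+1
\end{array}
\]
The first column is the result of \cite{KRRZ}. The others are Theorems \ref{cubfinal} and \ref{simpfinal}. Proposition \ref{nosusp} shows that the stable splitting for cubical sets cannot be achieved with a number of suspensions independent of $n$.

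The dimension of $X$ enters the proofs in only one way. Call a subobject $A\subset Y$ \emph{detached} if no non-degenerate simplex (or cube) of $A$ is a codimension one face of a simplex (or cube) outside $A$. Theorem \ref{retract} says that every non-empty detached simplicial subset is a retract after realisation, and Theorem \ref{stable} is its stable cubical counterpart. Corollary \ref{spheres} decomposes any sphere with degenerate faces in any simplicial set, and the bound $2n-1$ follows from it by counting. Corollary \ref{gap} determines which homotopy types can be modelled without non-degenerate simplices in a given dimension.

We treat cubical sets in \S\ref{cubesec} and simplicial sets in \S\ref{simpsec}. The two sections use parallel terminology, and either may be read without the other.

\begin{rmk}
As in \cite{KRRZ} and \cite{HKM}, the starting point is a comparison of the Eilenberg--Zilber decompositions of overlapping faces. In those papers a pigeonhole argument produces one degenerate filler. Below the threshold we obtain instead a semilattice of degenerate cells, each correct on part of the boundary, and the task is to interpolate between them. For cubes we do this with a splitting of the type known for polyhedral products \cite{BBCG}, \cite{IK}. For simplices we regard a point as a probability measure on the vertices and use Hall's marriage theorem \cite{Hall}.
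\end{rmk}

\section{Stable Aufhebung of cubical sets}\label{cubesec}

We use the cube category of \cite{KRRZ}, with objects $I^k$ and morphisms generated by the faces $\delta^j_0,\delta^j_1$ and the degeneracies $\sigma^j$. Operators act on the right, and $\square^k$ is the cubical set represented by $I^k$.

For a $k$-cube $x$, let $\ess(x)$ be the set of \emph{essential} coordinates, namely those $j$ with $x\neq x\delta^j_0\sigma^j$. By the Eilenberg--Zilber lemma \cite[Lemmas 2.4 and 2.8]{KRRZ}, $x$ is a non-degenerate cube composed with the projection onto these coordinates. For $\phi:I^l\to I^k$ and $S\subset\{1,\dots,k\}$, let $\phi^*S$ be the set of coordinates of $I^l$ that $\phi$ places in a position belonging to $S$. Then
\begin{equation}\label{esseq}
\ess(x\phi)\subset\phi^*\ess(x).
\end{equation}
A face $F$ of $I^k$ has a set $\fr(F)$ of free coordinates, which we also use to label the coordinates of the restriction $x|F$. Let $p_S:I^k\to I^k$ set the coordinates outside $S$ to $0$.

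\begin{defn}
A set $S$ of coordinates is \emph{flat} for a $k$-cube $c$ if there is a $k$-cube $c^S$ with $\ess(c^S)\subset S$ and $c^S|F=c|F$ for every face $F$ with $|\fr(F)\setminus S|\leq1$.
\end{defn}

Necessarily $c^S=cp_S$. Flatness is equivalent to the condition
\begin{equation}\label{cflat}
j\notin\ess(c|F)\quad\text{whenever } j\notin S \text{ and } \fr(F)=S\cup\{j\}.
\end{equation}
Indeed, \eqref{cflat} forces all faces with free set $S$ to carry the same cube, and all faces with free set $S\cup\{j\}$ to carry a degeneracy of it.

\begin{lem}\label{ccalc}
Let $S$ and $T$ be flat for $c$, and let $\phi:I^l\to I^k$.
\begin{enumerate}
\item[(a)] $\phi^*S$ is flat for $c\phi$, and $(c\phi)^{\phi^*S}=c^S\phi$.
\item[(b)] $\ess(c^S\phi)\subset\ess(c\phi)$.
\item[(c)] $S\cap T$ is flat for $c$.
\end{enumerate}
\end{lem}
\begin{proof}
(a). The map $\phi$ takes a face with at most one free coordinate outside $\phi^*S$ onto a face with at most one free coordinate outside $S$. Moreover $\ess(c^S\phi)\subset\phi^*S$ by \eqref{esseq}.

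(b). By (a), $c^S\phi=(c\phi)p_{\phi^*S}$. Apply \eqref{esseq}.

(c). By (b) and \eqref{cflat}, $T$ is flat for $c^S$. If $F$ has at most one free coordinate outside $S\cap T$, then $c|F=c^S|F=(c^S)^T|F$, and $(c^S)^T=cp_{S\cap T}$.
\end{proof}

\begin{defn}
A cubical subset $A\subset Y$ is \emph{detached} if it contains every cube of $Y$ that has a non-degenerate cube of $A$ as a codimension one face. For a cube $c$ of $Y$, let $L(c)$ be the set of flat $S$ such that $c^S$ lies in $A$.
\end{defn}

By Lemma \ref{ccalc}, $L(c)$ is closed under binary intersections and $\phi^*$ maps $L(c)$ to $L(c\phi)$. The next proposition says that the cubes $c^S$ account for every part of $c$ that lies in $A$.

\begin{prop}\label{cstructure}
Let $A\subset Y$ be detached, let $c\in Y_k$, and suppose that $c\phi$ lies in $A$. Then $c^S\phi=c\phi$ for some $S\in L(c)$.
\end{prop}
\begin{proof}
Call a face $F$ \emph{good} if $c|F$ is a non-degenerate cube of $A$. Given a good $F$ and $j\notin\fr(F)$, let $F^j$ be the face obtained by freeing the coordinate $j$. Then $c|F^j$ lies in $A$, and $\fr(F)\subset\ess(c|F^j)$ by \eqref{esseq}. If $j$ is essential for $c|F^j$, then $F^j$ is good. Otherwise the face opposite to $F$ in $F^j$ is good. In either case, call the passage from $F$ to this good face a \emph{move}.

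Write $c\phi=y\e$ with $y$ non-degenerate and $\e$ an epimorphism, and choose a section $\mu$ of $\e$. Since $c\phi\mu=y$, the map $\phi\mu$ is the inclusion of a good face $F$. Among the faces reachable from $F$ by moves choose $G$ of largest dimension, and put $S=\fr(G)$. From $G$ onwards all moves are of the second kind. Hence every face with free set $S$ is reachable, and \eqref{cflat} holds. Thus $S\in L(c)$.

Moves never lose a free coordinate, so $\fr(F)\subset S$ and $c^S\phi\mu=y$. By Lemma \ref{ccalc}(b), $c^S\phi$ factors through $\e$. Therefore $c^S\phi=c^S\phi\mu\e=y\e$.
\end{proof}

Write $\Sp[Z]=\Sigma^\infty_+|Z|$. The following lemma is a stable version of the splitting of retractile spaces over a semilattice due to Iriye and Kishimoto \cite{IK}; see also \cite{BBCG}. We need a formulation that involves no choices.

\begin{lem}\label{idem}
Let $L$ be a finite family of sets closed under binary intersections. Let $e_S$, $S\in L$, be endomorphisms of a cubical set $Q$ with $e_Se_T=e_{S\cap T}$. Write $Q_S$ for the image of $e_S$, and put
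\[ Q_L=\bigcup_{S\in L}Q_S,\qquad W_L=\holim_{S\in L}\Sp[Q_S], \]
where the limit is taken along the maps $e_T:Q_S\to Q_T$ for $T\subset S$. Then the map $\Sp[Q_L]\to W_L$ induced by the $e_S$ is an equivalence.
\end{lem}
\begin{proof}
We induct on $|L|$; both sides vanish when $L$ is empty. Choose a maximal $S\in L$, and put $L'=L\setminus\{S\}$ and $L''=\{T\in L\mid T\subsetneq S\}$. Both families are closed under intersections. We have $Q_{L'}\cap Q_S=Q_{L''}=e_S(Q_{L'})$. Consider the diagram
\[
\xymatrix{
\Sp[Q_{L'}]\ar[r]\ar[d]_{e_S} & W_L\ar[r]\ar[d] & W_{L'}\ar[d]\\
\Sp[Q_{L''}]\ar[r] & \Sp[Q_S]\ar[r] & W_{L''}.}
\]
The right square is homotopy cartesian, because $L$ is the union of its downward closed subsets $L'$ and $L''\cup\{S\}$. The horizontal composites are equivalences by induction. So the left square is homotopy cartesian, and hence, being a square of spectra, homotopy cocartesian.

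The map $e_S$ also induces an isomorphism $Q_L/Q_{L'}\to Q_S/Q_{L''}$. It follows that $\Sp[Q_L]\to W_L$ induces an equivalence on the cofibres of the maps from $\Sp[Q_{L'}]$. It is therefore an equivalence.
\end{proof}

\begin{thm}\label{stable}
If $A\subset Y$ is a detached cubical subset, then $\Sp[A]\to\Sp[Y]$ has a left homotopy inverse. In particular, if $X$ is $n$-skeletal and $m\geq n+1$, then $X\to\cosk_mX$ is stably split.
\end{thm}
\begin{proof}
For $c\in Y_k$, let $Q(c)$ be the quotient of $\square^k$ by the relations $\phi=\phi\delta^j_0\sigma^j$, for all $\phi:I^l\to I^k$ and all coordinates $j\notin\ess(c\phi)$. Let $q_c$ be its generating $k$-cube. A map $Q(c)\to Z$ is the same as a cube $z\in Z_k$ with $\ess(z\phi)\subset\ess(c\phi)$ for all $\phi$. Hence $Q$ is a functor on the category of cubes of $Y$, and there are natural maps $\square^k\to Q(c)\to Y$.

We have $\ess(q_c\phi)=\ess(c\phi)$ for all $\phi$. So $Q(c)\to Y$ preserves non-degeneracy, the preimage $U(c)$ of $A$ is detached in $Q(c)$, and $L(q_c)=L(c)$. By Lemma \ref{ccalc}(b), each $S\in L(c)$ defines an endomorphism $e_S$ of $Q(c)$ with $e_S(q_c)=q_cp_S$. These satisfy $e_Se_T=e_{S\cap T}$. By Proposition \ref{cstructure}, applied to $q_c$, the union of their images $Q_S(c)$ is $U(c)$. Put
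\[ W(c)=\holim_{S\in L(c)}\Sp[Q_S(c)]. \]
By Lemma \ref{ccalc}(a), the map $Q(c\phi)\to Q(c)$ intertwines $e_{\phi^*S}$ with $e_S$. So $W$ is a functor of $c$, by means of the maps
\[ W(c\phi)\longrightarrow\holim_{S\in L(c)}\Sp[Q_{\phi^*S}(c\phi)]\longrightarrow W(c). \]
The maps $\Sp[U(c)]\to\Sp[Q(c)]\to W(c)$ are natural in $c$, and their composite is an equivalence by Lemma \ref{idem}.

Every cubical set is the homotopy colimit of the representables over its category of cubes \cite[\S\S8.2 and 8.4]{Cis}. Taking homotopy colimits over the cubes of $Y$ therefore gives
\[ \Sp[Y]\xleftarrow{\ \sim\ }\hocolim_c\Sp[\square^k]\longrightarrow\hocolim_cW(c)\xleftarrow{\ \sim\ }\hocolim_c\Sp[U(c)]\longrightarrow\Sp[A]. \]
For $c$ in $A$ we have $U(c)=Q(c)$, and the composite $\square^k\to U(c)\to A$ is $c$. So the displayed map restricts to the identity of $\Sp[A]$ up to homotopy.

Finally, let $X$ be $n$-skeletal and $m\geq n+1$. The unit identifies $X$ with the $m$-skeleton of $\cosk_mX$. A cube with a non-degenerate codimension one face in $X$ has dimension at most $n+1$, so it lies in $X$. Thus $X$ is detached.
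\end{proof}

\begin{ex}\label{cbdry}
Let $X=\partial\square^{n+1}$ and $m\leq n$. The unit $X\to\cosk_mX$ factors through $\square^{n+1}$. It is not injective on $H_n$, so it is not stably split.
\end{ex}

\begin{thm}\label{cubfinal}
For cubical sets and $n\geq1$, the stable Aufhebung of $n$ is $n+1$ and the topological Aufhebung of $n$ is $2n$.
\end{thm}
\begin{proof}
The first claim follows from Theorem \ref{stable} and Example \ref{cbdry}. For the second, the unit is invertible when $m\geq2n$ by \cite[Theorem 2.12]{KRRZ}, and Examples \ref{whitehead} and \ref{cbdry} exclude every smaller $m$.
\end{proof}

Polyhedral products split after one suspension, and one might hope for the same in Theorem \ref{stable}. We end the section by ruling this out.

\begin{prop}\label{nosusp}
For every $d\geq1$ there are $n$ and an $n$-skeletal cubical set $A$ with one vertex such that $\Sigma^d|A|$ is not a retract of $\Sigma^d|\cosk_{n+1}A|$.
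\end{prop}
\begin{proof}
Choose a power of two $i\geq\max(d,2)$, and put $p=3i$ and $n=2p-2$. Let $Z$ be the cubical set of maps $[0,1]^k\to S^p$ to the topological sphere that send all faces of dimension less than $p$ to the base point. This is an Eilenberg subcomplex of the singular cubical complex. Since $S^p$ is $(p-1)$-connected, the usual deformation of singular cubes shows that $|Z|\to S^p$ is a homology isomorphism.

Let $P\subset Z\times Z$ consist of the pairs $(f,g)$ with $\ess(f)\cap\ess(g)=\emptyset$, and put $V=P/(Z\vee Z)$. The group $C_2$ acts by exchanging the factors, freely on $|V|$ away from the base point. Put
\[ A=\sk_nZ,\qquad Y=\bigl(P\cap(A\times A)\bigr)/C_2, \]
and identify $A$ with $(A\vee A)/C_2\subset Y$. A non-constant cube of $Z$ has at least $p$ essential coordinates. Hence $A=\sk_{n+1}Y$, and $Y/A$ is a cubical subset of $V/C_2$ containing all cubes of dimension at most $3p-2$. The unit of $A$ factors through $Y$, so it suffices to show that $\Sigma^d|Y|$ does not retract onto $\Sigma^d|A|$.

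Part I: (the map $|V|\to S^p\wedge S^p$ is an isomorphism on mod $2$ homology). For a non-empty finite ordered set $S$, let $M(S)$ be the $\F_2$-vector space spanned by the cubes of $Z$ with coordinates indexed by $S$, modulo degenerate cubes. This is a simplicial vector space. Its face operators are $\delta^j_0+\delta^j_1$, and its degeneracy operators substitute $\min(t_j,t_{j+1})$ for the $j$-th coordinate. For simplicial vector spaces $M$ and $N$, define another by
\[ (M\diamond N)(K)=\bigoplus_{K=S\sqcup T,\ S,T\neq\emptyset}M(S)\otimes N(T). \]
Up to a shift by one, the chain complex of $M\diamond M$ is the reduced cellular chain complex of $|V|$. The summands in which $S$ entirely precedes $T$ give the subcomplex $|Z|\wedge|Z|$, which maps to $S^p\wedge S^p$ by a homology isomorphism.

It remains to see that the inclusion of these summands in $M\diamond N$ is always a quasi-isomorphism. Both constructions are exact and preserve sums in each variable. By taking resolutions, we may assume $M=\F_2[\Delta^a]$ and $N=\F_2[\Delta^b]$. The inclusion is then the map on chains relative to $\Delta^a\sqcup\Delta^b$ induced by $\Delta^a\star\Delta^b\subset J$. Here $J$ is the simplicial set of words in $[a]\sqcup[b]$ whose subwords in $[a]$ and in $[b]$ are both weakly increasing. The join is a simplex, and $J$ is acyclic because prefixing the first element of $[a]$ is a chain contraction. This proves the claim.

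Part II: (a Steenrod square in $Y$). By Part I, $|V|/C_2$ has the mod $2$ cohomology of $(EC_2)_+\wedge_{C_2}(S^p\wedge S^p)$, compatibly with Steenrod squares. The latter is the Thom space of $p$ copies of the regular representation over $\mathbb{RP}^\infty$. Its Thom class $u$ generates $H^{2p}$, and $\mathrm{Sq}^iu\neq0$ because $\binom{3i}{i}$ is odd. In degrees $2p,\dots,3p-3$, the cohomology of $V/C_2$ agrees with that of $Y/A$ and of $Y$. Since $2p+i\leq3p-3$, the operation $\mathrm{Sq}^i$ is injective on $H^{2p}(Y;\F_2)$.

Part III: (there is no retraction). A retraction, followed by $\Sigma^d|A|\to S^{p+d}$, has an adjoint $g:|Y|\to\Omega^dS^{p+d}$. Let $x\in H^p(\Omega^dS^{p+d};\mathbb{Z})$ be the $d$-fold cohomology suspension of the fundamental class. Steenrod squares commute with cohomology suspension, so $x^2\equiv\mathrm{Sq}^px=0$ modulo $2$. Write $x^2=2z$.

A $p$-cube of $Z$ of degree one gives a map $S^p\times S^p\to|Y|$. Under this map $g^*x$ pulls back to the sum $x_1+x_2$ of the two generators. As $p$ is even, $g^*z$ pulls back to $x_1x_2$. Thus $g^*z$ is non-zero modulo $2$, and $\mathrm{Sq}^iz\neq0$ by Part II.

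On the other hand, the configuration space model of $\Omega^dS^{p+d}$ \cite{May} has a filtration whose first quotient is $S^p$, whose second is equivalent to a complex of dimension $2p+d-1$, and whose later quotients are $(3p-1)$-connected. Since $d\leq i<p$, we have $H^{2p+i}(\Omega^dS^{p+d};\F_2)=0$. This is a contradiction.
\end{proof}

\section{Topological Aufhebung of simplicial sets}\label{simpsec}

We evaluate simplicial sets on arbitrary non-empty finite totally ordered sets, with operators acting on the right. We write $x|R$ for the face of $x$ spanned by a non-empty set $R$ of vertices, and $R+v$ and $R-v$ for the addition and removal of a vertex.

By the Eilenberg--Zilber lemma, each simplex is uniquely of the form $x=y\e$ with $y$ non-degenerate and $\e$ an epimorphism. We say that $x$ \emph{identifies} $a$ and $b$ if $\e(a)=\e(b)$. This equivalence relation is the simplicial form of the EZ-congruence of \cite{HKM}, and its classes are intervals. For any order preserving $\phi$, factoring $\e\phi$ through its image shows that
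\begin{equation}\label{ideq}
\text{if $x$ identifies $\phi(a)$ and $\phi(b)$, then $x\phi$ identifies $a$ and $b$.}
\end{equation}

A \emph{partition} $\gamma$ will always be a partition into intervals, called its \emph{blocks}. We write $\e_\gamma$ for the quotient map, $\gamma|S$ for the induced partition of a subset $S$, and $\beta\wedge\gamma$ for the finest common coarsening. A simplex is \emph{constant along} $\gamma$ if it has the form $y\e_\gamma$, or equivalently if it identifies any two elements of the same block. The \emph{excess} of a set $R$ is $|R|-|\e_\gamma(R)|$. A \emph{transversal} is a set that meets each block exactly once.

\begin{defn}
A partition $\gamma$ of $[k]$ is \emph{flat} for a $k$-simplex $c$ if there is a $k$-simplex $c^\gamma$, constant along $\gamma$, such that $c^\gamma|R=c|R$ for every $R$ of excess at most one. It is \emph{reduced} if in addition $c|T$ is non-degenerate for the transversals $T$.
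\end{defn}

A simplex that is constant along $\gamma$ is determined by its restriction to one transversal. So $c^\gamma$ is unique. If $c$ is itself constant along $\gamma$, then $\gamma$ is flat and $c^\gamma=c$.

\begin{lem}\label{flatcrit}
The partition $\gamma$ is flat for $c$ if and only if, for every transversal $T$ and every $v\notin T$, the simplex $c|(T+v)$ identifies $v$ with the element of $T$ in its block.
\end{lem}
\begin{proof}
Necessity follows from \eqref{ideq}. Conversely, the condition implies that transversals differing in one element carry the same simplex. So all transversals carry the same simplex $y$, and $c$ agrees with $y\e_\gamma$ on every $T$ and every $T+v$. Each set of excess at most one is contained in such a set.
\end{proof}

\begin{lem}\label{calc}
Let $\beta$ and $\gamma$ be flat for $c$, and let $S\subset[k]$ be non-empty.
\begin{enumerate}
\item[(a)] $\gamma|S$ is flat for $c|S$, and $(c|S)^{\gamma|S}=c^\gamma|S$.
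\item[(b)] If $c|S$ identifies $a$ and $b$, then so does $c^\gamma|S$. In particular, $\beta$ is flat for $c^\gamma$.
\item[(c)] $\beta\wedge\gamma$ is flat for $c$, and $c^{\beta\wedge\gamma}=(c^\gamma)^\beta$.
\item[(d)] Suppose that $c^\gamma|T=c|T$ for some transversal $T$ of $\beta$. Then $c^\beta$ is constant along $\gamma$, and $c^\beta|S=c|S$ implies $c^\gamma|S=c|S$.
\end{enumerate}
\end{lem}
\begin{proof}
(a). This is immediate from the definition.

(b). We may assume that $a$ and $b$ lie in different blocks of $\gamma$. Choose a transversal $R$ of $\gamma|S$ containing both, and let $r:S\to R$ be the retraction along the blocks. Then $c^\gamma|S=(c|R)r$, and two applications of \eqref{ideq} give the first claim. The second follows by Lemma \ref{flatcrit}.

(c). The simplex $(c^\gamma)^\beta$ is constant along $\beta$ and, by (b), along $\gamma$. So it is constant along $\beta\wedge\gamma$. A set $R$ of excess at most one for $\beta\wedge\gamma$ has excess at most one for both partitions. Hence $c|R=c^\gamma|R=(c^\gamma)^\beta|R$.

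(d). The simplices $(c^\gamma)^\beta$ and $c^\beta$ are constant along $\beta$ and agree on $T$, so they are equal. By (c), $c^\beta$ is constant along $\gamma$. If $c^\beta|S=c|S$, then $c|S$ is constant along $\gamma|S$, and (a) gives $c^\gamma|S=c|S$.
\end{proof}

\begin{defn}
A simplicial subset $A\subset Y$ is \emph{detached} if it contains every simplex of $Y$ that has a non-degenerate simplex of $A$ as a codimension one face. For a simplex $c$ of $Y$, let $L(c)$ be the set of flat partitions $\gamma$ such that $c^\gamma$ lies in $A$.
\end{defn}

By Lemma \ref{calc}, $L(c)$ is closed under $\wedge$, and restriction maps $L(c)$ to $L(c|S)$.

\begin{ex}\label{detex}
(a) If $Y$ has no non-degenerate $m$-simplices, where $m\geq1$, then $\sk_{m-1}Y=\sk_mY$ is detached.

(b) Let $Y$ be obtained from $X$ by attaching a $k$-simplex $c$ along a sphere $\partial\Delta^k\to X$ whose faces $c_0,\dots,c_k$ are all degenerate. A simplex outside $X$ is $c\e$ for an epimorphism $\e$. Each of its codimension one faces either lies outside $X$ or is $c_j\e'$ for an epimorphism $\e'$. So $X$ is detached.
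\end{ex}

The following proposition is the combinatorial basis of this section.

\begin{prop}\label{structure}
Let $A\subset Y$ be detached, let $c\in Y_k$, and suppose that $c|S$ lies in $A$. Then $c^\gamma|S=c|S$ for some reduced $\gamma\in L(c)$.
\end{prop}
\begin{proof}
Call $R\subset[k]$ \emph{good} if $c|R$ is a non-degenerate simplex of $A$. Let $R$ be good and $v\notin R$. Then $c|(R+v)$ lies in $A$. If it is non-degenerate, then $R+v$ is good, and we call the passage to $R+v$ an \emph{ascent}. Otherwise, by \eqref{ideq}, it identifies exactly one pair of distinct vertices. This pair consists of $v$ and an element $u\in R$ consecutive to $v$ in $R+v$. In that case $R$ and $R+v-u$ are the only good subsets of $R+v$ of size $|R|$. We call the passage to $R+v-u$ the \emph{slide at} $v$.

Choose $R_0\subset S$ with one element from each class of vertices identified by $c|S$. This set is good. Among the sets reachable from $R_0$ by ascents and slides, choose one of largest size $p+1$, and let $\mathcal{C}$ be the collection of sets reachable from that one. No member of $\mathcal{C}$ admits an ascent.

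For $R\in\mathcal{C}$ define $e_R:[k]\to[p]$ as follows. On $R$ it is the order isomorphism. For $v\notin R$ put $e_R(v)=e_R(u)$, where $u$ is the element removed by the slide at $v$.

Part I: ($e_R$ is order preserving and is unchanged by slides). On $R+v$, the map $e_R$ is the Eilenberg--Zilber epimorphism of $c|(R+v)$. On this set it is therefore order preserving and unchanged by the slide at $v$. It suffices to prove the same on $W=R+v+w$, for each $w\notin R+v$.

Define a graph on $W$ by joining distinct $x$ and $y$ when $W-x-y\in\mathcal{C}$. By the first paragraph, a vertex $x$ that is not isolated has exactly two neighbours. They are the two vertices identified by $c|(W-x)$, and they are consecutive in $W-x$.

Let $\Gamma$ be the component containing the edge $\{v,w\}$. Let $a$ be its least vertex, let $b<b'$ be the neighbours of $a$, and let $a'$ be the successor of $a$ in $W$. Then $a'\leq b$, and $b,b'$ are consecutive in $W$. The second neighbour of $b'$ is larger than $a$ and consecutive to it in $W-b'$, so it is $a'$. There are two cases.

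Case 1: ($b=a'$). Then $\Gamma$ is the triangle on $a,b,b'$. Let $e:W\to[p]$ be the epimorphism collapsing these three elements.

Case 2: ($b\neq a'$). Then the second neighbour of $b$ is also $a'$, and $\Gamma$ is the cycle $a,b,a',b'$. Let $e:W\to[p]$ be the epimorphism collapsing $\{a,a'\}$ and $\{b,b'\}$.

In both cases $e$ is bijective on the complement of each edge of $\Gamma$, and it takes equal values on the two neighbours of each vertex of $\Gamma$. Hence $e_{R'}|W=e$ whenever $R'$ is the complement of an edge of $\Gamma$. Both $R$ and its slide at $v$ are such complements. This proves the claim.

Part II: (construction of $\gamma$). By Part I, the fibres of $e_R$ form a partition $\gamma$ independent of $R\in\mathcal{C}$. Every member of $\mathcal{C}$ is a transversal, and the slide at $v$ replaces its element in the block of $v$ by $v$. So $\mathcal{C}$ consists of all the transversals. By Lemma \ref{flatcrit}, $\gamma$ is flat. It is reduced and lies in $L(c)$ because its transversals are good.

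Part III: ($c^\gamma|S=c|S$). Suppose that an ascent or a slide takes a good set $R$ to a set of excess zero for $\gamma$. Then $R$ has excess at most one, so $c|R=c^\gamma|R$. As this simplex is non-degenerate, $R$ has excess zero. Working backwards from $\mathcal{C}$, we find that $R_0$ has excess zero, whence $c^\gamma|R_0=c|R_0$. By Lemma \ref{calc}(b), $c^\gamma|S$ is constant along the classes identified by $c|S$. Since $R_0$ is a transversal of those classes, $c^\gamma|S=c|S$.
\end{proof}

For spheres this gives the following description, in which neither the dimension of $X$ nor that of the sphere is restricted.

\begin{cor}\label{spheres}
Let $c_0,\dots,c_k$ be the faces of a sphere $\partial\Delta^k\to X$, and suppose that all are degenerate. Then there are degenerate $k$-simplices $x_1,\dots,x_r$ of $X$ with the following properties. Each $c_j$ is the $j$-th face of some $x_i$. The sets $N_i$ of vertices that $x_i$ identifies with some other vertex are pairwise disjoint, and $c_j$ is the $j$-th face of $x_i$ whenever $j\in N_i$. If $X$ is $n$-skeletal, then
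\[ r(k-n+1)\leq k+1. \]
\end{cor}
\begin{proof}
Attach $c$ as in Example \ref{detex}(b). Let $\gamma_1,\dots,\gamma_r$ be the reduced members of $L(c)$ that have no proper reduced refinement in $L(c)$, and put $x_i=c^{\gamma_i}$. No $\gamma_i$ is discrete, since $c\notin X$. So each $x_i$ is degenerate, and $N_i$ is the union of the non-singleton blocks of $\gamma_i$.

Fix $j$. Proposition \ref{structure} gives a reduced $\beta\in L(c)$ such that $c^\beta$ agrees with $c$ on $[k]-j$. Choose $\gamma_i$ refining $\beta$. By Lemma \ref{calc}(d), $x_i$ also agrees with $c$ on $[k]-j$. If $j\in N_l$, then $\gamma_l$ has a transversal inside $[k]-j$, so $x_l$ is constant along $\gamma_i$ by Lemma \ref{calc}(d). As $\gamma_l$ is reduced, $\gamma_i$ refines $\gamma_l$, and so $l=i$. This proves the claims about faces and disjointness. If $X$ is $n$-skeletal, then each $\gamma_i$ has at most $n+1$ blocks, and hence $|N_i|\geq k-n+1$.
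\end{proof}

For $n\geq2$ and $k\geq2n$, the inequality forces $r=1$, so $x_1$ fills the sphere. This recovers the existence of fillers in \cite[Theorem 3.19]{KRRZ}.

In general no single $c^\gamma$ will serve, and we let the choice depend on a point of the simplex. Until Theorem \ref{retract}, let $A\subset Y$ be detached and contain all vertices of $Y$. Then every $L(c)$ is non-empty by Proposition \ref{structure}. We regard a point $t\in|\Delta^k|$ as a probability measure on $[k]$, and put $\|t\|=\max_jt_j$.

\begin{defn}
Let $c\in Y_k$ and $\gamma\in L(c)$. A \emph{defect} of $\gamma$ is a non-empty family $B_1,\dots,B_r$ of pairwise disjoint non-empty subsets of $[k]$ such that
\[ c|R\in A\quad\text{and}\quad c^\gamma|R\neq c|R \]
for every set $R$ consisting of one element from each $B_i$. Its \emph{weight} at $t$ is $\min_it(B_i)$. Let $d_\gamma(t)$ be the largest weight of a defect of $\gamma$, or $0$ if there is none, and put
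\[ d(t)=\min_{\gamma\in L(c)}d_\gamma(t),\qquad \theta(t)=\max\bigl(d(t)+d(t)^2,\ \tfrac12\|t\|\bigr). \]
A block $B$ is \emph{heavy} at $t$ if $t(B)>\theta(t)$. A partition $\gamma\in L(c)$ is \emph{accurate} at $t$ if $d_\gamma(t)<\theta(t)$.
\end{defn}

These functions are continuous and $\theta>d$. In particular, some partition is accurate at each point.

\begin{lem}\label{measure}
Let $c\in Y_k$ and $t\in|\Delta^k|$.
\begin{enumerate}
\item[(a)] If $t$ is supported on $S$, then $d_\gamma(t)=d_{\gamma|S}(t)$ for all $\gamma\in L(c)$, and the numbers $d(t)$ and $\theta(t)$ are the same for $c$ and for $c|S$.
\item[(b)] Every $\gamma\in L(c)$ has a block that is heavy at $t$.
\item[(c)] Let $\beta,\gamma_1,\dots,\gamma_s\in L(c)$, with $d_{\gamma_i}(t)\leq\theta(t)$ for all $i$. Then $c^\beta$ and $c^{\beta\wedge\gamma_1\wedge\dots\wedge\gamma_s}$ agree on the union of the blocks of $\beta$ that are heavy at $t$.
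\end{enumerate}
\end{lem}
\begin{proof}
(a). A defect of $\gamma|S$ is a defect of $\gamma$. Conversely, intersecting a defect of $\gamma$ of positive weight with $S$ gives a defect of $\gamma|S$ of the same weight. This proves the first claim, and shows that $d(t)$ can only decrease on passing to $c|S$.

Now let $\beta\in L(c|S)$, with a transversal $T$. By Proposition \ref{structure} there is $\gamma\in L(c)$ with $c^\gamma|T=c|T$. By Lemma \ref{calc}(d), applied to $c|S$, every defect of $\gamma|S$ is a defect of $\beta$. So $d_\gamma(t)\leq d_\beta(t)$, and $d(t)$ does not decrease.

(b). Let $a$ be the largest measure of a block of $\gamma$. Then $a\geq\|t\|>\frac12\|t\|$. It remains to show that $a>w+w^2$, where $w=d_\gamma(t)\geq d(t)$. We may assume $w>0$.

Take a defect $B_1,\dots,B_r$ of weight $w$. No choice of one element from each $B_i$ has excess zero. In other words, we cannot assign to the $B_i$ distinct blocks of $\gamma$ that meet them. By Hall's marriage theorem, some $j$ of the $B_i$ together meet at most $j-1$ blocks. Here $j\geq2$. Since the $B_i$ are disjoint, $jw\leq(j-1)a$ and $jw\leq1$. Therefore
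\[ a\geq w+\frac{w}{j-1}>w+\frac wj\geq w+w^2. \]

(c). A heavy block of $\beta$ lies in a heavy block of any coarsening of $\beta$. By induction it suffices to treat a single $\gamma=\gamma_1$. The heavy blocks of $\beta$ all have measure greater than $d_\gamma(t)$, so they do not form a defect of $\gamma$. Every set $R$ with one element from each of them satisfies $c|R=c^\beta|R\in A$. Hence some such $R$ satisfies $c^\gamma|R=c|R$. For this $R$,
\[ c^{\beta\wedge\gamma}|R=(c^\gamma)^\beta|R=c^\gamma|R=c|R=c^\beta|R. \]
Both $c^{\beta\wedge\gamma}$ and $c^\beta$ are constant along $\beta$, so they agree on the union of the blocks that meet $R$.
\end{proof}

Let $\beta_t$ be the meet of all partitions accurate at $t$. Call a measure $\mu\in|\Delta^k|$ \emph{admissible} at $t$ if each vertex in its support lies in the support of $t$ and in a heavy block of some partition accurate at $t$. The admissible measures at $t$ form a convex set. For admissible $\mu$, define
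\[ F_c(t,\mu)=|c^{\beta_t}|(\mu)\in|A|. \]

\begin{lem}\label{cont}
The function $F_c$ is continuous on the set of pairs $(t,\mu)$ with $\mu$ admissible at $t$. If $t$ is supported on $S$ and $\mu$ is admissible at $t$ for $c$, then $\mu$ is admissible at $t$ for $c|S$, and $F_{c|S}(t,\mu)=F_c(t,\mu)$.
\end{lem}
\begin{proof}
Fix such a pair $(t,\mu)$. The measure $\mu$ is supported on the heavy blocks of $\beta_t$. For $t'$ near $t$, every partition accurate at $t$ is accurate at $t'$, and every $\gamma$ accurate at $t'$ satisfies $d_\gamma(t)\leq\theta(t)$. So Lemma \ref{measure}(c) gives $|c^{\beta_{t'}}|(\mu)=F_c(t,\mu)$. Only finitely many maps $|c^{\beta_{t'}}|$ occur, and each is continuous. Hence $F_c$ is continuous at $(t,\mu)$.

Suppose that $t$ is supported on $S$. Let $\gamma_1,\dots,\gamma_s$ be the partitions accurate at $t$ for $c$, and put $\beta=(\gamma_1|S)\wedge\dots\wedge(\gamma_s|S)$. By Lemma \ref{calc}(a) and (c), $c^{\beta_t}|S=(c|S)^\beta$. By Lemma \ref{measure}(a), each $\gamma_i|S$ is accurate for $c|S$, and heavy blocks of $\gamma_i$ restrict to heavy blocks of $\gamma_i|S$. Thus $\mu$ is admissible for $c|S$ and is supported on the heavy blocks of $\beta$. The partition defining $F_{c|S}(t,\mu)$ is the meet of $\beta$ with further accurate partitions. Lemma \ref{measure}(c) now gives
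\[ F_{c|S}(t,\mu)=|(c|S)^\beta|(\mu)=F_c(t,\mu).\qedhere \]
\end{proof}

We shall use two standard facts about the realisation $\|E\|$ of a semi-simplicial space $E$. It takes levelwise weak equivalences to weak equivalences, and for a simplicial set $Y$ the quotient map $\|Y\|\to|Y|$ is a homotopy equivalence \cite[Theorem 2.2 and Lemma 1.7]{ER}.

\begin{thm}\label{retract}
If $A\subset Y$ is a non-empty detached simplicial subset, then $|A|$ is a retract of $|Y|$.
\end{thm}
\begin{proof}
An edge with an endpoint in $A$ lies in $A$. So each component of $Y$ either misses $A$ or has all of its vertices in $A$. We send the components of the first kind to a point of $|A|$, and assume from now on that $A$ contains all vertices.

For $c\in Y_k$, let $M(c)$ be the space of continuous maps $\mu:|\Delta^k|\to|\Delta^k|$ such that $\mu(t)$ is admissible at $t$ for every $t$, with the uniform topology. This space is convex. To see that it is non-empty, write $x_+=\max(x,0)$ and consider the numbers
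\[ t_j\sum_{\gamma\in L(c)}\bigl(\theta(t)-d_\gamma(t)\bigr)_+\,\bigl(t(B_{\gamma,j})-\theta(t)\bigr)_+\qquad(j\in[k]), \]
where $B_{\gamma,j}$ is the block of $\gamma$ containing $j$. They depend continuously on $t$. They are not all zero, because some $\gamma$ is accurate and has a heavy block by Lemma \ref{measure}(b). Dividing by their sum gives an element of $M(c)$. So $M(c)$ is contractible.

By Lemma \ref{cont}, restriction to faces makes $E_k=\coprod_{c\in Y_k}M(c)$ into a semi-simplicial space. The projection $E\to Y$ is a levelwise weak equivalence, so it induces a weak equivalence $\pi:\|E\|\to|Y|$. By Lemma \ref{cont} again, the formula $(c,\mu,t)\mapsto F_c(t,\mu(t))$ defines a continuous map $\rho:\|E\|\to|A|$.

Now let $c\in A$. The discrete partition lies in $L(c)$ and has no defects. So it is accurate everywhere, $d=0$, and $\theta(t)=\frac12\|t\|$. Let $\mu_0(t)$ be the probability measure proportional to $(t_j-\frac12\|t\|)_+$. Then $\mu_0\in M(c)$, and Lemma \ref{measure}(c), with $\beta$ discrete, gives
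\[ F_c(t,\mu_0(t))=|c|(\mu_0(t)). \]
The maps $\mu_0$ are compatible with faces, so they define $s:\|A\|\to\|E\|$. Write $q:\|A\|\to|A|$ for the quotient map and $\iota:|A|\to|Y|$ for the inclusion. Then $\pi s=\iota q$, and the straight line from $\mu_0(t)$ to $t$ gives a homotopy $\rho s\simeq q$.

The weak equivalence $\pi$ induces bijections on homotopy classes of maps out of CW complexes. So there is $h:|Y|\to\|E\|$ with $\pi h\simeq\id$, and then $h\iota q\simeq s$. Therefore $\rho h\iota q\simeq q$, and hence $\rho h\iota\simeq\id$. By the homotopy extension property, $\rho h$ is homotopic to a retraction.
\end{proof}

\begin{thm}\label{main}
If $X$ is an $n$-skeletal simplicial set and $m\geq n+1$, then $|X|$ is a retract of $|\cosk_mX|$. Hence every simplicial map $\sk_mY\to X$ extends to a continuous map $|Y|\to|X|$.
\end{thm}
\begin{proof}
We may assume that $X$ is non-empty. The unit identifies $X$ with the $m$-skeleton of $\cosk_mX$, which therefore has no non-degenerate $m$-simplices. Apply Example \ref{detex}(a) and Theorem \ref{retract}. By adjunction, a map $\sk_mY\to X$ extends to a map $Y\to\cosk_mX$. Compose its realisation with the retraction.
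\end{proof}

The next two examples show that neither the range nor the conclusion can be strengthened in the obvious ways.

\begin{ex}\label{sbdry}
Let $X=\partial\Delta^{n+1}$ and $m\leq n$. The unit $X\to\cosk_mX$ factors through $\Delta^{n+1}$. It is not injective on $H_n$, so it is not even stably split.
\end{ex}

\begin{ex}\label{join}
This is a two-vertex variant of \cite[Example 3.20]{KRRZ}. Suppose $n+1\leq m\leq2n-2$, and write $m=p+q$ with $1\leq p,q\leq n-1$. Put $S^p=\Delta^p/\partial\Delta^p$, and let $Y$ be the join $S^p\star S^q$. It has one non-degenerate simplex of dimension $m+1$, and all the others have dimension at most $n$. So $X=\sk_mY$ is $n$-skeletal, and $\cosk_mX=\cosk_mY$.

The functor $\cosk_m$ preserves limits and fixes $\Delta^1$. So the projection $Y\to\Delta^1$ induces a map $\cosk_mY\to\Delta^1$ with fibres $\cosk_mS^p$ and $\cosk_mS^q$. Every simplicial set over $\Delta^1$ maps naturally to the join of its fibres. We obtain maps
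\[ S^p\star S^q\longrightarrow\cosk_mX\longrightarrow\cosk_mS^p\star\cosk_mS^q \]
whose composite is the join of the two units. These units are injective on rational homology by Theorem \ref{main}. By the K\"unneth formula for joins, the composite is non-zero on $H_{m+1}$. Thus $H_{m+1}(\cosk_mX)\neq0$, whereas $H_{m+1}(X)=0$.
\end{ex}

\begin{thm}\label{simpfinal}
For simplicial sets, the topological Aufhebung and the stable Aufhebung of $n$ are both $n+1$. For $n\geq2$, the unit $X\to\cosk_mX$ is a weak equivalence for every $n$-skeletal $X$ if and only if $m\geq2n-1$.
\end{thm}
\begin{proof}
The first claim follows from Theorem \ref{main} and Example \ref{sbdry}. For the second, the unit is invertible when $m\geq2n-1$ by \cite[Theorem 3.19]{KRRZ}, and Examples \ref{sbdry} and \ref{join} exclude every smaller $m$.
\end{proof}

We finish with applications to simplicial sets of arbitrary dimension. Example \ref{whitehead}, with $n\geq2$, shows that both corollaries fail for cubical sets.

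\begin{cor}
A sphere $\partial\Delta^k\to X$ whose $k+1$ faces are all degenerate is null-homotopic in $|X|$.
\end{cor}
\begin{proof}
By Example \ref{detex}(b) and Theorem \ref{retract}, the space obtained by attaching a cell along the sphere retracts onto $|X|$.
\end{proof}

\begin{cor}\label{gap}
Let $Z$ be a non-empty CW complex and $m\geq1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $Z\simeq|Y|$ for a simplicial set $Y$ with no non-degenerate $m$-simplices.
\item[(ii)] There is a map from $Z$ to a CW complex of dimension less than $m$ whose homotopy fibres are $m$-connected.
\end{enumerate}
\end{cor}
\begin{proof}
(i) $\Rightarrow$ (ii). Put $A=\sk_{m-1}Y$. By Example \ref{detex}(a) and Theorem \ref{retract}, there is a retraction $r:|Y|\to|A|$. The pair $(|Y|,|A|)$ is $m$-connected. So the inclusion is both surjective and split injective on $\pi_i$ for $i\leq m$. Hence $r$ is bijective on $\pi_i$ for $i\leq m$ and surjective on $\pi_{m+1}$, as required.

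(ii) $\Rightarrow$ (i). The target is homotopy equivalent to a simplicial complex of the same dimension \cite[Theorem 2C.5]{Hat}, and hence to $|B|$ for an $(m-1)$-skeletal simplicial set $B$. Represent the map by a Kan fibration over $B$. It has a minimal fibration $Y\to B$ as a fibrewise deformation retract, and a minimal fibration becomes a product when pulled back to any simplex \cite[\S I.10]{GJ}. The fibres are minimal $m$-connected Kan complexes, so they have exactly one simplex in each dimension up to $m$. Therefore $Y_j\to B_j$ is bijective for $j\leq m$, and every $m$-simplex of $Y$ is degenerate.
\end{proof}

Under these conditions, every cohomology class of $Z$ of degree less than $m$ is pulled back from a complex of dimension less than $m$. So all products and cohomology operations applied to such classes vanish in degrees $m$ and above. For instance, every simplicial model of $\mathbb{HP}^r$ has non-degenerate simplices in each dimension from $4$ to $4r$, although its standard CW structure has cells only in dimensions divisible by $4$.

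\begin{rmk}
An $n$-skeletal cyclic set $X$ is $(n+1)$-skeletal as a simplicial set, as shown in the proof of \cite[Corollary 3.22]{KRRZ}. It is deduced there that $X$ is $(2n+1)$-coskeletal. For $m\geq n+2$, the same fact identifies $X$ with the simplicial $m$-skeleton of its cyclic $m$-coskeleton. So Theorem \ref{retract} makes $|X|$ a retract of $|\cosk_mX|$ in that range. We make no claim that this retraction respects the circle action, or that $n+2$ is optimal for cyclic sets.
\end{rmk}

\end{document}
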